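\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\T{{\mathbb T}}
\def\KK{{\mathbf K}}\def\VV{{\mathbf V}}\def\WW{{\mathcal W}}
\def\PP{{\mathcal P}}\def\OO{{\mathcal O}}\def\Sg{{\mathfrak S}}
\def\Rc{\check R}

\begin{document}

\title[Bethe equations and the Yang--Baxter equation]
{Bethe equations, weight functions\\ and the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inverse problem of the Bethe ansatz: given a system of Bethe equations, find an $R$-matrix that
produces it. We solve the problem for a very general rational scattering function $S(x,y)$, of any degree and with any
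number of colors. No difference property is assumed. The $R$-matrix is the transition matrix between two families of
weight functions. The construction applies to every $S$ that is an inner function of $(x,1/y)$, and realizes the
Zamolodchikov--Faddeev Fock space of $S$ as the space of states of a nearest-neighbor spin chain. For repulsive
rational $S$ we prove completeness of the Bethe ansatz and the Gaudin norm formula. We also obtain $R$-matrices for
the $SU(N)$ Lieb--Wu equations.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

In \cite{MO}, D.\,Maulik and A.\,Okounkov use stable envelopes to attach a solution of the Yang--Baxter equation to
any quiver. R.\,Rim\'anyi, V.\,Tarasov and A.\,Varchenko \cite{RTV} showed that for cotangent bundles of partial flag
varieties the stable envelopes are weight functions. A weight function is assembled from the same factors as the Bethe
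equations, so in that case the $R$-matrix can be read off from its own Bethe equations. In this paper we ask which
Bethe equations come from an $R$-matrix in this way. In \cite{MO, RTV}, and in the trigonometric, elliptic and critical
versions of the theory \cite{TV, AO, COZZ}, the two-body factor is a function of the difference of two points of a
one-dimensional group. We show that no such structure is needed: almost every system of algebraic Bethe equations comes
from an $R$-matrix.

More precisely, let $I$ be a finite set of colors and let $S_{ij}(x,y)$, $i,j\in I$, be scattering functions,
$S_{ij}(x,y)S_{ji}(y,x)=1$. Take unknowns $t_b$ with colors $c(b)\in I$, with $v_i$ unknowns of color $i$. The Bethe
equations are
\begin{equation}\label{BAE}
\theta_{c(b)}(t_b)\prod_{a\ne b}S_{c(b)c(a)}(t_b,t_a)\,=\,(-1)^{v_{c(b)}-1}\,q_{c(b)}\,,
\end{equation}
where the functions $\theta_i$ describe the sites of the chain and the numbers $q_i$ describe the twist. Our results
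are as follows.

\begin{enumerate}
\item[(a)] Let $S_{ij}=p_{ji}(y,x)/p_{ij}(x,y)$, where the $p_{ij}$ are polynomials of any prescribed degrees whose
coefficients lie outside a countable union of hypersurfaces. Then there is a solution of the Yang--Baxter equation,
rational in the spectral parameters, whose Bethe equations are \eqref{BAE}. Its Bethe ansatz is generically complete.

\item[(b)] Let the $S_{ij}$ be arbitrary inner functions of $(x,1/y)$, rational or not. Then the weight functions
define a unitary solution of the Yang--Baxter equation, whose spectral parameters are arbitrary inner functions of one
variable. The Fock space of $S$, with one-particle energy $x+x^{-1}$, is a nearest-neighbor spin chain.

\item[(c)] If in (b) the $S_{ij}$ come from a repulsive polynomial kernel, then the Bethe vectors form an orthogonal
basis at every unitary twist, and their squared norms are Gaudin determinants.

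\item[(d)] A rational $R$-matrix also exists when $S$ comes from a polynomial difference kernel by arbitrary rational
substitutions of the variables. This class contains the equations of \cite{RTV} and the $SU(N)$ Lieb--Wu equations.
\end{enumerate}

Thus solutions of the Yang--Baxter equation, without dynamical parameters, come in families depending on a function of
two variables. The space attached to a site is in general infinite-dimensional, like a Verma module. In (a), (c), (d)
its weight subspaces are finite-dimensional. We do not know whether an $R$-matrix exists for every point of the
exceptional hypersurfaces in (a).

\smallskip
In Section \ref{sec inner} we prove a factorization theorem for Hardy-type spaces, Theorem \ref{thm fact}, and deduce
(b). In Section \ref{sec rat} we prove our main result, Theorem \ref{main}, which gives the $R$-matrices in (a) and (d).
Section \ref{sec Bethe} treats the Bethe ansatz. The proofs of the lemmas are collected in Section \ref{proofs}.

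\smallskip
Several ingredients are known. The shuffle product is due to Feigin and Odesskii \cite{FO}. Obtaining $R$-matrices from
tensor factorizations of one space of functions is the method of \cite{TV}. The Hilbert spaces of Section
\ref{sec inner} are Fock spaces of Zamolodchikov--Faddeev algebras. Lechner used them, for analytic scattering
functions of a rapidity difference, in the inverse scattering problem of relativistic field theory \cite{L, AL}.
Lemma \ref{lem Wold} is analogous to the Wold decomposition for Wick algebras \cite{JSW}. Our proof of completeness
extends a theorem of Clark \cite{Cl} from one variable to several. For the Bose gas and its lattice version,
completeness was proved in \cite{Do, vD}. The norm formula for the standard models is due to Gaudin and Korepin
\cite{K}. Scattering functions without the difference property have been treated by formal series in a deformation
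parameter, which lead to quasi-Hopf algebras \cite{ER} and to long-range chains \cite{BBL}. Bethe wave functions with
arbitrary scattering phases are studied in \cite{SV}. The classical example of an $R$-matrix without the difference
property is Shastry's $R$-matrix of the Hubbard model \cite{Sh}.

\section{Weight functions for inner kernels}\label{sec inner}

\subsection{Kernels and products}

A {\it kernel\/} is a family of functions $\zeta_{ij}(x,y)$, $i,j\in I$. Its scattering functions are
$S_{ij}(x,y)=\zeta_{ji}(y,x)/\zeta_{ij}(x,y)$.

Let $E$ be a finite set with a coloring $c:E\to I$ and variables $x_a$, $a\in E$. Denote
$\zeta_{ab}=\zeta_{c(a)c(b)}(x_a,x_b)$ and $S_{ab}=\zeta_{ba}/\zeta_{ab}$. For disjoint $A,B\subset E$ and for a linear
order $<$ on $E$, set
$$
Z_{A,B}=\prod_{a\in A,\,b\in B}\zeta_{ab}\,,\qquad Z_<=\prod_{a<b}\zeta_{ab}\,.
$$
For a function $f$ of $x_A=(x_a)_{a\in A}$ and a function $g$ of $x_B$, define the associative product
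$$
f*g=f\,g\,Z_{A,B}\,.
$$
If $\varphi=(\varphi_b)_{b\in E}$ is a family of functions of one variable and $f$ is a function of $x_A$, we write
$\varphi f$ for $f\cdot\prod_{b\in A}\varphi_b(x_b)$. Then $\varphi(f*g)=\varphi f*\varphi g$. A family indexed by
colors is regarded as a family indexed by $E$. The letter $x$ denotes the family of identity functions, so that
$xf=f\cdot\prod_b x_b$.

For $v\in\Z_{\ge0}^I$, let $E_v$ be the set of pairs $(i,k)$, $1\le k\le v_i$, colored by $i$. Let $\Sg_v$ be its group
of color-preserving permutations. For skew-symmetric functions $F$, $G$ of weights $v,v'$, define the shuffle product
$$
F\star G=\frac1{|\Sg_v|\,|\Sg_{v'}|}\sum_{\sigma\in\Sg_{v+v'}}\operatorname{sgn}(\sigma)\,\sigma(F*G)\,,
$$
where $F$ depends on the first $v_i$ variables of each color. This product is associative.

\subsection{Inner kernels}

Let $\T$ be the unit circle. All tori carry the normalized Haar measure. We call a function on $\T^E$ {\it holomorphic\/}
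({\it antiholomorphic\/}) in $x_b$ if its Fourier series has no negative (positive) powers of $x_b$. Let
$H^2\subset L^2$ denote the functions holomorphic in all variables. An {\it inner function\/} is an element of $H^2$ of
modulus one almost everywhere.

We call a kernel {\it inner\/} if the $\zeta_{ij}$ are measurable and nonzero almost everywhere on $\T^2$, and each
$S_{ij}(x,y)$ has modulus one, is holomorphic in $x$, and is antiholomorphic in $y$.

Every family $S_{ij}$ with these properties and with $S_{ij}(x,y)S_{ji}(y,x)=1$ comes from a kernel. Indeed, choose a
Borel linear order $\prec$ on $I\times\T$. Put $\zeta_{ij}(x,y)=1$ if $(i,x)\prec(j,y)$, and
$\zeta_{ij}(x,y)=S_{ij}(x,y)^{-1}$ otherwise.

\begin{example}
Let $|I|=1$ and let $\phi$ be any inner function of two variables. Then $S(x,y)=\phi(x,1/y)/\phi(y,1/x)$ has the
required properties.
\end{example}

In the rest of this section the kernel is inner. The function $|Z_<|$ does not depend on the order. Let $H_E$ be the
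Hilbert space of functions on $\T^E$ with the norm $\|f\|=\|f/Z_<\|_{L^2}$. For $E=A\sqcup B$, the product $*$ is a
unitary isomorphism $H_A\otimes H_B\to H_E$. For closed subspaces $X\subset H_A$ and $Y\subset H_B$, we denote by $X*Y$
the image of their Hilbert tensor product.

Let $J_E\subset H_E$ be the closed span of the spaces $Z_<\cdot H^2$ over all linear orders on $E$. It is stable under
multiplication by bounded holomorphic functions, and $J_A*J_B\subset J_E$. For a family
$\theta=(\theta_b)_{b\in E}$ of inner functions of one variable, define
$$
N_b(\theta)=H_{E-b}*\theta_bH^2,\qquad
K_E(\theta)=\{f\in J_E\ |\ f\perp N_b(\theta)\ \text{for all}\ b\in E\}\,.
$$
We have $H_\varnothing=J_\varnothing=K_\varnothing(\theta)=\C$. If $|E|=1$, then $K_E(\theta)$ is the model space
$H^2\ominus\theta H^2$.

\subsection{Factorization}

\begin{lem}\label{lem basic}
Let $E=A\sqcup B$, and let $\theta,\eta,\eta'$ be families of inner functions. Then
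\begin{enumerate}
\item[(i)] $J_E\subset J_A*H_B$;
\item[(ii)] $K_A(\theta)*H_B$ is orthogonal to $N_b(\theta)$ for every $b\in A$;
\item[(iii)] $K_A(\theta)*K_B(\theta)\subset K_E(\theta)$ and $\eta K_E(\theta)\subset K_E(\theta\eta\eta')$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem Wold}
There is an orthogonal decomposition
$$
J_E=\bigoplus_{E=A\sqcup B}K_A(\theta)*\theta J_B\,.
$$
The sum of the terms with $B\ne\varnothing$ is the closed span of the spaces $J_{E-b}*\theta_bH^2$, $b\in E$.
\end{lem}

Lemmas \ref{lem basic} and \ref{lem Wold} are proved in Section \ref{proofs}.

\begin{thm}\label{thm fact}
For any families $\theta,\eta$ of inner functions, there is an orthogonal decomposition
$$
K_E(\theta\eta)=\bigoplus_{E=A\sqcup B}K_A(\theta)*\theta K_B(\eta)\,.
$$
\end{thm}

\begin{proof}
Apply Lemma \ref{lem Wold} to $J_E$ and $\theta$, and then to each $J_B$ and $\eta$. We obtain the orthogonal
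decomposition
\begin{equation}\label{triple}
J_E=\bigoplus_{E=A\sqcup B\sqcup C}K_A(\theta)*\theta K_B(\eta)*\theta\eta J_C\,.
\end{equation}
For nonempty $C$, the space $J_C$ is the closed span of the spaces $J_{C-b}*H^2$, $b\in C$. By \eqref{triple} for the
sets $E-b$, the sum of the terms with $C\ne\varnothing$ is therefore the closed span of the spaces
$J_{E-b}*\theta_b\eta_bH^2$. By Lemma \ref{lem Wold}, its orthogonal complement in $J_E$ is $K_E(\theta\eta)$.
\end{proof}

\subsection{$R$-matrices}\label{sec R}

Let now $\theta=(\theta_i)_{i\in I}$. Let $\KK(\theta)_v$ be the space of skew-symmetric elements of $K_{E_v}(\theta)$,
with the squared norm $\|F\|^2/|\Sg_v|$, and let $\KK(\theta)=\oplus_v\KK(\theta)_v$. For families
$\theta^1,\dots,\theta^n$, define the {\it weight function map\/}
\begin{gather*}
\WW_{\theta^1,\dots,\theta^n}:\KK(\theta^1)\otimes\dots\otimes\KK(\theta^n)\to\KK(\theta^1\cdots\theta^n)\,,\\
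F_1\otimes\dots\otimes F_n\mapsto F_1\star\theta^1F_2\star\dots\star(\theta^1\cdots\theta^{n-1})F_n\,.
\end{gather*}

\begin{thm}\label{thm YB}
The weight function maps are unitary isomorphisms. The unitary operators
$$
\Rc(\theta,\eta)=\WW_{\eta,\theta}^{-1}\circ\WW_{\theta,\eta}:\KK(\theta)\otimes\KK(\eta)\to\KK(\eta)\otimes\KK(\theta)
$$
preserve the total weight and satisfy $\Rc(\theta,\theta)=1$, $\Rc(\eta,\theta)\Rc(\theta,\eta)=1$, and the
Yang--Baxter equation
\begin{multline}\label{YB}
\Rc_{12}(\theta^2,\theta^3)\,\Rc_{23}(\theta^1,\theta^3)\,\Rc_{12}(\theta^1,\theta^2)\\
=\Rc_{23}(\theta^1,\theta^2)\,\Rc_{12}(\theta^1,\theta^3)\,\Rc_{23}(\theta^2,\theta^3)\,.
\end{multline}
\end{thm}

\begin{proof}
The group $\Sg_v$ permutes the summands in Theorem \ref{thm fact}. The orbits are labeled by the weights $v',v''$ of
$A,B$, and the stabilizers are $\Sg_{v'}\times\Sg_{v''}$. Hence $\WW_{\theta,\eta}$ is bijective. The function
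$F\star\theta G$ is a sum of $|\Sg_v|/(|\Sg_{v'}||\Sg_{v''}|)$ terms lying in different summands, so
$\WW_{\theta,\eta}$ is an isometry. The case of $n$ factors follows by associativity. Associativity also gives
\begin{equation}\label{exch}
\WW_{\dots,\theta^{k+1},\theta^k,\dots}\circ\Rc_{k,k+1}(\theta^k,\theta^{k+1})=\WW_{\dots,\theta^k,\theta^{k+1},\dots}\,.
\end{equation}
Therefore both sides of \eqref{YB} equal $\WW_{\theta^3,\theta^2,\theta^1}^{-1}\circ\WW_{\theta^1,\theta^2,\theta^3}$.
The other statements are immediate.
\end{proof}

\subsection{The infinite chain}

Let $U=\KK(x)$, and let $\sigma_\pm=\sum_ax_a^{\pm1}$. Define an operator $h$ on each weight subspace of $U\otimes U$ by
\begin{equation}\label{h}
\WW_{x,x}\bigl(h(F\otimes G)\bigr)=(\sigma_+\cdot F)\star xG+F\star x(\sigma_-\cdot G)\,.
\end{equation}
Each of the four factors on the right lies in $\KK(x^2)$ by the second inclusion of Lemma \ref{lem basic}(iii). The
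right-hand side lies in $\KK(x^2)$ by the first inclusion. So $h$ is well defined.

Let $\mathcal F$ be the direct sum over $v$ of the spaces of skew-symmetric elements of $H_{E_v}$, normed as in Section
\ref{sec R}. This is the Zamolodchikov--Faddeev Fock space of the scattering functions $(-1)^{\delta_{ij}}S_{ij}$. Let
$U^{\otimes\Z}$ be the infinite tensor product with respect to the vector $1\in U_0$.

\begin{thm}
The map $\otimes_kF_k\mapsto\dots\star x^{-1}F_{-1}\star F_0\star xF_1\star\cdots$ is a unitary isomorphism
$U^{\otimes\Z}\to\mathcal F$. It identifies the nearest-neighbor Hamiltonian $\sum_{k\in\Z}h_{k,k+1}$ with
multiplication by $\sum_a(x_a+x_a^{-1})$.
\end{thm}

\begin{proof}
By Theorem \ref{thm YB}, the map is an isometry and its image contains $x^{-n}\KK(x^{2n})$ for all $n$. By Lemma
\ref{lem basic}(iii), this space contains the skew-symmetrizations of $Z_<\prod x_a^{m_a}$ with $-n\le m_a<n$. Hence the
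map is onto. By \eqref{h}, applying $h_{k,k+1}$ gives the sum of two terms: in one $F_k$ is multiplied by $\sigma_+$,
and in the other $F_{k+1}$ is multiplied by $\sigma_-$. Multiplication by $\sigma_\pm$ is a derivation of $\star$, so
the sum over $k$ is multiplication by $\sigma_++\sigma_-$.
\end{proof}

\section{Rational $R$-matrices}\label{sec rat}

\subsection{Weight systems}

Fix nonnegative integers $d_{ij}$. A {\it polynomial kernel\/} is a family $\zeta_{ij}=p_{ij}(x,y)$ of nonzero
polynomials of degree at most $d_{ji}$ in $x$ and at most $d_{ij}$ in $y$. For $w\in\Z_{\ge0}^I$, a {\it spectral
parameter of degree\/} $w$ is a pair $z=(P,Q)$ of families of polynomials in one variable with
$\deg P_i,\deg Q_i\le w_i$.

A {\it weight system\/} for $p$ assigns to each colored set $E$ and each $w$ a finite-dimensional space
$V_E(w)\subset\C[x_E]$, compatibly with color-preserving bijections and with $V_\varnothing(w)=\C$. We require that for
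all spectral parameters $(P,Q)$, $(P',Q')$ of degrees $w,w'$, the formula $f\otimes g\mapsto P'f*Qg$ defines a map
\begin{equation}\label{ws}
\bigoplus_{E=A\sqcup B}V_A(w)\otimes V_B(w')\,\to\,V_E(w+w')\,,
\end{equation}
and that this map is bijective for some, and hence for generic, $Q$ and $P'$.

Given a weight system, let $\VV(w)_v$ be the space of skew-symmetric elements of $V_{E_v}(w)$, and let
$\VV(w)=\oplus_v\VV(w)_v$. For spectral parameters $z_k=(P^k,Q^k)$ of degrees $w^k$ and for $F_k\in\VV(w^k)$, define the
{\it weight function\/}
\begin{equation}\label{W}
\begin{gathered}
W_{z_1,\dots,z_n}(F_1\otimes\dots\otimes F_n)=\tilde F_1\star\dots\star\tilde F_n\,,\\
\tilde F_k=(Q^1\cdots Q^{k-1}P^{k+1}\cdots P^n)F_k\,.
\end{gathered}
\end{equation}

\begin{prop}\label{prop R}
In each weight, the map
$$
W_{z_1,\dots,z_n}:\VV(w^1)\otimes\dots\otimes\VV(w^n)\to\VV(w^1+\dots+w^n)
$$
is bijective for generic $z_1,\dots,z_n$. The operator $\Rc(z,z')=W_{z',z}^{-1}\circ W_{z,z'}$ is rational in $z,z'$.
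It satisfies $\Rc(z',z)\Rc(z,z')=1$ and the Yang--Baxter equation \eqref{YB}.
\end{prop}

\begin{proof}
For $n=2$, take skew-symmetric elements in \eqref{ws}, as in the proof of Theorem \ref{thm YB}. For larger $n$ use
associativity, noting that a product of generic polynomials is generic. The map $W$ is polynomial in the spectral
parameters, so $\Rc$ is rational. Relation \eqref{exch} holds for $W$ and implies \eqref{YB}.
\end{proof}

\subsection{Main theorem}

We consider three classes of polynomial kernels.

A kernel is {\it very general\/} if all coefficients of the $p_{ij}$, within the given degree bounds, are algebraically
independent over $\Q$. This excludes a countable union of hypersurfaces.

A kernel is {\it repulsive\/} if $y^{-d_{ij}}p_{ij}(x,y)\ne0$ for $|x|\le1\le|y|\le\infty$, and
$|p_{ij}(x,y)|=|p_{ji}(y,x)|$ on $\T^2$. A repulsive kernel is inner.

A {\it difference kernel\/} is a kernel $p'$ with $d_{ij}=d_{ji}$ in which $p'_{ij}$ is a polynomial in $y-x$ of degree
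exactly $d_{ij}$. Let $\rho_i=\alpha_i/\beta_i$ be rational functions of degrees $r_i\ge1$, written in lowest terms.
The {\it pull-back\/} of $p'$ is the polynomial kernel
$$
p_{ij}(x,y)=\bigl(\beta_i(x)\beta_j(y)\bigr)^{d_{ij}}\,p'_{ij}\bigl(\rho_i(x),\rho_j(y)\bigr)\,.
$$

\begin{thm}\label{main}
Let $p$ be repulsive, or very general, or a pull-back of a difference kernel. Then $p$ has a weight system.
Consequently, its weight functions define a rational solution of the Yang--Baxter equation.
\end{thm}

The three cases are proved in Sections \ref{sec rep}--\ref{sec pull}. In Section \ref{sec Bethe} we show that the Bethe
equations of this solution are \eqref{BAE}. For a colored set $E$, denote $d_{ab}=d_{c(a)c(b)}$ and
$D_b=\sum_{a\ne b}d_{ab}$. We will define the spaces $V_E(w)$ for all $w\in\Z_{\ge0}^E$.

\subsection{Repulsive kernels}\label{sec rep}

Define
$$
V_E(w)=\{f\in J_E\cap\C[x_E]\ |\ \deg_{x_b}f<w_b+D_b\ \text{for all}\ b\in E\}\,.
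$$
The polynomial $p_{ab}$ has degree at most $d_{ba}$ in $x_a$ and at most $d_{ab}$ in $x_b$. Hence the map \eqref{ws} is
defined.

Call $(P,Q)$ {\it unitary\/} if each $Q_b$ has exactly $w_b$ roots, all in the open unit disc, $P_b$ has no roots in
the closed disc, and $|P_b|=|Q_b|$ on $\T$. Then $Q_b/P_b$ is a Blaschke product of degree $w_b$. An example is
$(1,x^w)$.

\begin{lem}\label{lem poly}
If $(P,Q)$ is unitary of degree $w$, then $V_E(w)=P\,K_E(Q/P)$.
\end{lem}

Lemma \ref{lem poly} is proved in Section \ref{proofs}. For $\theta=Q/P$ we have
$PP'(f*\theta g)=P'(Pf)*Q(P'g)$. By Theorem \ref{thm fact}, the map \eqref{ws} is bijective for all unitary spectral
parameters. This proves Theorem \ref{main} for repulsive kernels. It also identifies $W$ with $\WW$ at unitary
parameters.

\begin{example}
Let $|I|=1$ and $p=y-sx$, $-1<s<1$. Here $S$ is a function of $x/y$, and we are in the trigonometric situation of
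\cite{TV}.

The first new case is $d_{11}=2$. Let $p$ be a generic repulsive kernel close to $y^2$. The curves $p(x,y)=0$ and
$p(y,x)=0$ have four common points in the bidisc: two on the diagonal, and a pair $(\xi,\xi')$, $(\xi',\xi)$. The space
$\VV(w)_2$ consists of the skew-symmetric polynomials of degree at most $w+1$ in each variable that vanish at
$(\xi,\xi')$. Thus $\VV(1)_v$ has dimension $1,1,2$ for $v=0,1,2$. The block of $\Rc$ of weight two is a $5\times5$
matrix, which depends on $p$ through a square root.
\end{example}

\subsection{Very general kernels}\label{sec vg}

Write
$$
p_{ij}(x,y)=y^{d_{ij}}\sum_{m=0}^{d_{ji}}\sum_{n=0}^{d_{ij}}c_{ij}^{mn}\,x^my^{-n}\,.
$$
The conditions $c_{ji}^{nm}=\overline{c_{ij}^{mn}}$ define a real form of the space of kernels, and they imply
$|p_{ij}(x,y)|=|p_{ji}(y,x)|$ on $\T^2$. Such a kernel is repulsive if each $|c_{ij}^{00}|$ exceeds the sum of the moduli
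of the other coefficients of $p_{ij}$. This is a nonempty open condition in the real form. Hence there is a kernel
$p^\circ$ that is both repulsive and very general.

If $p$ is any very general kernel, there is a field automorphism $\gamma$ of $\C$ with $\gamma(p^\circ)=p$. Apply
$\gamma$ to the coefficients of the polynomials in the weight system of $p^\circ$. The definition of a weight system is
preserved by this operation, so we obtain a weight system for $p$.

\subsection{Pull-backs of difference kernels}\label{sec pull}

We denote the variables of the difference kernel $p'$ by $u_a$. Consider the graph with vertex set $E\sqcup\{0\}$, with
$d_{ab}$ edges between distinct $a,b\in E$ and $w_b$ edges between $0$ and $b$. Set $u_0=0$, and attach the linear form
$\ell_e=\pm(u_b-u_a)$ to an edge $e$ joining $a$ and $b$. Let $\PP_E(w)$ be the span of the products
$\prod_{e\in Y}\ell_e$ over the sets $Y$ of edges whose removal leaves a connected graph. By a theorem of Postnikov and
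Shapiro \cite{PS}, the dimension of $\PP_E(w)$ equals the number $\tau_E(w)$ of spanning trees of the graph.

Elements of $\PP_E(w)$ have degree less than $w_b+D_b$ in $u_b$. The definition gives
\begin{equation}\label{PP}
\begin{gathered}
\varphi\,\PP_E(w)\subset\PP_E(w+w')\quad\text{if}\ \deg\varphi_b\le w'_b\ \text{for all}\ b\,,\\
\PP_A(w)*\PP_B(w)\subset\PP_{A\sqcup B}(w)\,.
\end{gathered}
\end{equation}
For the second inclusion, note that $Z_{A,B}$ is a linear combination of products of forms $\ell_e$ over sets of edges
between $A$ and $B$. The number $\tau_E(w)$ is a polynomial of degree at most one in each $w_b$. Sorting the branches of
a tree at $0$ according to their first edges, we obtain
\begin{equation}\label{tau}
\tau_E(w+w')=\sum_{E=A\sqcup B}\tau_A(w)\,\tau_B(w')\,.
\end{equation}

\begin{lem}\label{lem diff}
The map
$$
\mu_{w,w'}:\bigoplus_{E=A\sqcup B}\PP_A(w)\otimes\PP_B(w')\to\PP_E(w+w')\,,\qquad f\otimes g\mapsto f*u^wg\,,
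$$
is bijective.
\end{lem}

Lemma \ref{lem diff} is proved in Section \ref{proofs}.

For $f\in\PP_E(m)$, set $\rho^*f=f(\rho(x))\prod_b\beta_b(x_b)^{m_b+D_b-1}$. Define $V_E(w)$ as the span of the
polynomials $s\,\rho^*f$, where $m\in\Z_{\ge0}^E$, $f\in\PP_E(m)$, and $s=(s_b)$ is a family of polynomials with
$$
\deg s_b\le w_b-1-r_b(m_b-1)\,.
$$
Since $\rho^*f*\rho^*g=\rho^*(f*g)$, the map \eqref{ws} is defined by \eqref{PP}.

We compute the dimension of $V_E(w)$. Split the vector bundle $\rho_{b*}\OO(w_b-1)$ on the projective line as
$\oplus_{k=1}^{r_b}\OO(m_b^k-1)$. Comparing cohomology gives $m_b^k\ge0$ and $\sum_km_b^k=w_b$. The summands correspond
to polynomials $s_b^k$ that are linearly independent over $\C(\rho_b)$. A polynomial $s_b$ as above is a map
$\OO(m_b-1)\to\rho_{b*}\OO(w_b-1)$. Thus it is a combination of the $s_b^k$ whose coefficients are pull-backs of
polynomials of degrees at most $m_b^k-m_b$. By \eqref{PP},
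\begin{equation}\label{split}
V_E(w)=\bigoplus_{k=(k_b)}s^k\,\rho^*\PP_E(m^k)\,,\qquad s^k=(s_b^{k_b})\,,\quad m^k=(m_b^{k_b})\,.
\end{equation}
Since $\tau_E$ is affine in each variable, $\dim V_E(w)=\tau_E\bigl((w_b/r_b)_b\bigr)\prod_br_b$. By the polynomial
identity \eqref{tau}, both sides of \eqref{ws} have the same dimension.

It remains to find $Q,P'$ for which \eqref{ws} is injective. First let $w=w'=Mr$ for a positive integer $M$, and let
$Q=\alpha^M$, $P'=\beta^M$. Since $\rho_{b*}\OO(-1)=\OO(-1)^{r_b}$, we can take $s_b^k=x_b^{k-1}$ in \eqref{split} for
both $Mr$ and $2Mr$. Then \eqref{ws} is a direct sum of copies of $\mu_{M,M}$, and is injective.

In general, choose $M$ with $Mr_i\ge w_i,w'_i$. Regard $\alpha_i^M$ and $\beta_i^M$ as binary forms of degree $Mr_i$,
and factor them as $\alpha^M=Q\hat Q$ and $\beta^M=P'\hat P$, where $Q,P'$ are forms of degrees $w,w'$. Then
$$
\hat Q\hat P\,(P'f*Qg)=\beta^M(\hat Qf)*\alpha^M(\hat Pg)\,,
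$$
with $\hat Qf\in V_A(Mr)$ and $\hat Pg\in V_B(Mr)$. Injectivity follows from the previous case. Theorem \ref{main} is
proved.

\begin{example}
Let $I=\{1,\dots,N-1\}$, $\rho_i(x)=x$, and
$$
p_{jj}=x-y-\hbar\,,\qquad p_{j,j+1}=x-y\,,\qquad p_{j+1,j}=y-x-\hbar\,,
$$
the other $p_{ij}$ being $1$. Let $w=(0,\dots,0,1)$, $P^k_{N-1}=x-a_k$, and $Q^k_{N-1}=x-a_k-\hbar$, the other
components being $1$. Embed $\C^N$ in $\VV(w)$ by sending the $i$-th basis vector to the constant function $1$ of one
variable of each of the colors $i,\dots,N-1$. After division by the Vandermonde determinants and up to normalization,
the functions \eqref{W} on $(\C^N)^{\otimes n}$ are the weight functions of \cite[Section 3]{RTV}. Hence $\Rc$ restricts
on $\C^N\otimes\C^N$ to the $R$-matrix of \cite{RTV}, written in braid form.
\end{example}

\begin{example}
Let $I=\{0,\dots,N-1\}$. Take $p'_{jj}=y-x+2\sqrt{-1}\,\kappa$ for $j\ge1$ and $p'_{j,j\pm1}=y-x-\sqrt{-1}\,\kappa$, the
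other $p'_{ij}$ being $1$. Take $\rho_0(x)=(x-x^{-1})/(2\sqrt{-1})$, $\rho_j(x)=x$ for $j\ge1$, and $w=(1,0,\dots,0)$.
Put $x=e^{\sqrt{-1}\,k}$ for the variables of color $0$, so that $\rho_0=\sin k$. Up to signs absorbed in $q$, equations
\eqref{BAE} are the twisted $SU(N)$ Lieb--Wu equations, with $x^n$ replaced by the inhomogeneous factor
$\prod_kQ^k_0(x)/P^k_0(x)$. For $N=2$ these equations belong to the Hubbard model. For $N>2$ it is known that they do
not solve the $SU(N)$ Hubbard chain \cite{CH}. Theorem \ref{main} gives an $R$-matrix for them for every $N$.
\end{example}

\section{Bethe ansatz}\label{sec Bethe}

\subsection{Commuting operators}

Fix a weight system, spectral parameters $z_1,\dots,z_n$, and $q\in(\C^\times)^I$. Set $w=\sum_kw^k$, $P=\prod_kP^k$,
$Q=\prod_kQ^k$, and $\theta=Q/P$. Define the twisted rotation
$$
C(F_1\otimes\dots\otimes F_n)=q^{-v'}\,F_2\otimes\dots\otimes F_n\otimes F_1\,,
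$$
where $v'$ is the weight of $F_1$ and $q^{-v'}=\prod_iq_i^{-v'_i}$. Let $T_k$ be the operator on $\otimes_l\VV(w^l)$
that moves the $k$-th factor to the first place by $R$-matrices, applies $C$, and returns this factor from the last
place to the $k$-th place by $R$-matrices. These are the {\it qKZ\/} operators with step zero. They commute by the usual
application of the Yang--Baxter equation, see \cite{FR}.

A solution $t$ of \eqref{BAE} is {\it admissible\/} if its coordinates of the same color are distinct and none of the
polynomials $p_{ab}$, $P^k_b$, $Q^k_b$ vanishes at $t$. Define the {\it Bethe covector\/}
$\psi_t(F)=W_{z_1,\dots,z_n}(F)(t)$.

\begin{thm}\label{thm eigen}
For every admissible solution $t$ of \eqref{BAE},
$$
\psi_t\circ T_k=\prod_b\frac{P^k_b(t_b)}{Q^k_b(t_b)}\;\psi_t\,,\qquad k=1,\dots,n\,.
$$
\end{thm}

\begin{proof}
By \eqref{exch}, the $R$-matrices do not change the weight function. So it is enough to prove
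\begin{equation}\label{rot}
W_{z_2,\dots,z_n,z_1}(CF)(t)=\prod_b\frac{P^1_b(t_b)}{Q^1_b(t_b)}\;W_{z_1,\dots,z_n}(F)(t)\,.
\end{equation}
Both sides are sums over distributions of the variables among $F_1,\dots,F_n$. Let $B$ be the set of variables of
$F_1$, and let $A$ be its complement. Moving $F_1$ to the last place multiplies the corresponding term by
$$
\prod_{b\in A\sqcup B}\frac{P^1_b(t_b)}{Q^1_b(t_b)}\;\prod_{b\in B}\Bigl((-1)^{v_{c(b)}-1}\,\theta_b(t_b)\prod_{a\in A}S_{ba}\Bigr).
$$
Here we used that $v'_i(v_i-v'_i)\equiv v'_i(v_i-1)$ modulo $2$. Since $S_{ab}S_{ba}=1$, we may let $a$ run over all
elements other than $b$. By \eqref{BAE}, the second product equals $q^{v'}$.
\end{proof}

This proof of \eqref{rot} applies to arbitrary skew-symmetric functions $F_k$ defined at $t$.

\subsection{Orthogonality and completeness}

Let $p$ be repulsive and let $\theta_b$, $b\in E$, be Blaschke products of degrees $w_b\ge1$. Define the map
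$\Phi:\T^E\to\T^E$ and the {\it Gaudin determinant\/} $G$ by
$$
\Phi_b=\theta_b(x_b)\prod_{a\ne b}S_{ba}\,,\qquad
G=\det\Bigl(\frac{\partial\arg\Phi_a}{\partial\arg x_b}\Bigr)_{a,b\in E}\,.
$$

\begin{lem}\label{lem Clark}
We have $G>0$, so that $\Phi$ is a finite covering. For every $\lambda\in\T^E$, restriction to $\Phi^{-1}(\lambda)$ is an
isomorphism from $K_E(\theta)$ onto the space of all functions on this fiber, and
\begin{equation}\label{Clark}
\|f\|^2=\sum_{t\in\Phi^{-1}(\lambda)}\frac{|f(t)|^2}{|Z_<(t)|^2\,G(t)}\,,\qquad f\in K_E(\theta)\,.
\end{equation}
\end{lem}

Lemma \ref{lem Clark} is proved in Section \ref{proofs}.

Let the $z_k$ be unitary, and set $\theta^k=Q^k/P^k$. For an admissible solution $t\in\T^{E_v}$, define the {\it Bethe
vector\/} $B_t\in\otimes_k\KK(\theta^k)$ of weight $v$ by
$$
\langle F,B_t\rangle=\WW_{\theta^1,\dots,\theta^n}(F)(t)/Z_<(t)\,.
$$
It represents a nonzero multiple of $\psi_t$.

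\begin{thm}\label{thm compl}
Assume that $w_i\ge1$ for all $i\in I$.
\begin{enumerate}
\item[(i)] Let $p$ be repulsive, let all $z_k$ be unitary, and let $|q_i|=1$. Let $t$ run over representatives of the
$\Sg_v$-orbits of admissible solutions of \eqref{BAE} in $\T^{E_v}$. Then the vectors $B_t$ form an orthogonal basis of
the subspace of weight $v$, and $\|B_t\|^2=G(t)$.
\item[(ii)] Let $p$ be very general. Then for each $v$ and generic $z_1,\dots,z_n,q$, the Bethe covectors span the dual
of the subspace of weight $v$.
\end{enumerate}
\end{thm}

\begin{proof}
The solutions of \eqref{BAE} in $\T^{E_v}$ form an $\Sg_v$-invariant fiber of $\Phi$. Skew-symmetric functions on this
fiber vanish at non-admissible points, and $\Sg_v$ acts freely on admissible points. By Lemma \ref{lem Clark} and
Theorem \ref{thm YB}, the map $F\mapsto(\langle F,B_t\rangle/\sqrt{G(t)})_t$ is a unitary isomorphism onto the
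coordinate space indexed by the orbits. This proves (i).

For (ii), take $p^\circ$ and $\gamma$ as in Section \ref{sec vg}. By (i), the kernel $p^\circ$ has parameters $z,q$ for
which $W$ is invertible and the covectors of some admissible solutions with nonzero Jacobian form a basis. Applying
$\gamma$ gives such parameters for $p$. The set of such parameters is constructible. By the implicit function theorem
it is open in the classical topology. Hence it contains a nonempty Zariski open set.
\end{proof}

\subsection{The periodic chain}

Let $p$ be repulsive, and let $z(u)=(1-ux,\,x+u)$ for every color. Then $\VV(1,\dots,1)$ is the space $U$. Differentiating
the definition of $\Rc$ shows that the operator \eqref{h} is
$$
h=\frac d{du}\,\Rc\bigl(z(u),z(0)\bigr)\Big|_{u=0}\,.
$$

\begin{cor}
Let $n\ge2$ and $|q_i|=1$. The nearest-neighbor Hamiltonian
$$
\mathcal H=h_{1,2}+\dots+h_{n-1,n}+C^{-1}h_{n-1,n}\,C
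$$
on $U^{\otimes n}$ is self-adjoint in each weight. The Bethe vectors for $\theta=x^n$ form an orthogonal eigenbasis,
with eigenvalues $\sum_b(t_b+t_b^{-1})$.
\end{cor}

\begin{proof}
In the weight function, $h_{k,k+1}$ contributes multiplication of $F_k$ by $\sigma_+$ and multiplication of $F_{k+1}$ by
$\sigma_-$. By \eqref{rot}, at a solution $t$ the last term of $\mathcal H$ contributes multiplication of $F_n$ by
$\sigma_+$ and of $F_1$ by $\sigma_-$. Hence $\psi_t\circ\mathcal H=\sum_b(t_b+t_b^{-1})\,\psi_t$. These numbers are
real, and Theorem \ref{thm compl}(i) applies.
\end{proof}

\section{Proofs of lemmas}\label{proofs}

\subsection{Proof of Lemma \ref{lem basic}}

Let $<$ be an order on $E$ with restrictions $<_A$ and $<_B$, and let $\phi\in H^2$. Then
$$
\frac{Z_<\cdot\phi}{Z_{A,B}}=Z_{<_A}Z_{<_B}\cdot\phi\prod_{a\in A,\ b\in B,\ b<a}S_{ab}\,.
$$
The function $\phi\prod S_{ab}$ lies in $L^2$ and is holomorphic in $x_A$. This proves (i).

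A function $F\in H_E$ is orthogonal to $N_b(\theta)$ if and only if
\begin{equation}\label{crit}
F/Z_{E-b,\,b}\in H_{E-b}\otimes(\theta_bH^2)^\perp\,.
\end{equation}
The space $(\theta_bH^2)^\perp$ is spanned by the functions $\theta_bx_b^m$, $m<0$. Hence the space on the right of
\eqref{crit} is stable under multiplication by bounded functions antiholomorphic in $x_b$. For $b\in A$ we have
$$
\frac{f*g}{Z_{E-b,\,b}}=\frac f{Z_{A-b,\,b}}\;g\,Z_{A-b,B}\prod_{a\in B}S_{ab}\,,
$$
and each $S_{ab}$ is antiholomorphic in $x_b$. This proves (ii).

For $b\in B$ we have $(f*g)/Z_{E-b,\,b}=f\,Z_{A,B-b}\cdot g/Z_{B-b,\,b}$. Together with (ii), this gives the first
inclusion in (iii). The second holds because multiplication by $\eta$ is unitary, maps $J_E$ into itself, and maps
$N_b(\theta)$ onto $N_b(\theta\eta)\supset N_b(\theta\eta\eta')$. \qed

\subsection{Proof of Lemma \ref{lem Wold}}

We use induction on $|E|$, the case $E=\varnothing$ being trivial. Denote $L_B=K_A(\theta)*\theta J_B\subset J_E$, where
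$A=E-B$. Let $B\ne\varnothing$. Sorting the orders on $B$ by their last elements, we see that $L_B$ is the closed span
of the spaces
$$
L_{B,b}=\bigl(K_A(\theta)*\theta J_{B-b}\bigr)*\theta_bH^2\subset N_b(\theta)\,,\qquad b\in B\,.
$$
By induction, $J_{E-b}*\theta_bH^2$ is the sum of the spaces $L_{B,b}$ over all $B\ni b$. So the spaces $L_B$,
$B\ne\varnothing$, and the spaces $J_{E-b}*\theta_bH^2$ have the same closed span.

We show that $L_{B,b}$ is orthogonal to $L_{B'}$ for $B'\ne B$. Put $A'=E-B'$. If $b\in A'$, this is Lemma
\ref{lem basic}(ii). If $b\in B'$, then Lemma \ref{lem basic}(i) gives
$$
L_{B'}\subset\bigl(K_{A'}(\theta)*\theta J_{B'-b}\bigr)*H_{\{b\}}\,.
$$
Since $B'-b\ne B-b$, the claim follows from the induction hypothesis for $E-b$. Thus the spaces $L_B$ are pairwise
orthogonal.

Finally, let $f\in J_E$ be orthogonal to all $L_B$ with $B\ne\varnothing$, and let $b\in E$. By Lemma
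\ref{lem basic}(i), $f\in J_{E-b}*H_{\{b\}}$. Therefore the orthogonal projection of $f$ to $N_b(\theta)$ lies in
$J_{E-b}*\theta_bH^2$. This projection is then orthogonal to $f$, and so it is zero. Hence
$f\in K_E(\theta)=L_\varnothing$. \qed

\subsection{Proof of Lemma \ref{lem poly}}

The function $|Z_<|$ is continuous and positive on $\T^E$. So $H_E=L^2$ with an equivalent norm, and $J_E\subset H^2$.
Multiplication by $P^{\pm1}$ preserves $J_E$. By \eqref{crit}, $f$ is orthogonal to $N_b(Q/P)$ if and only if
$Pf/(Q_bZ_{E-b,\,b})$ contains only negative powers of $x_b$. When the other variables lie on $\T$, the function
$x_b^{-w_b-D_b}Q_bZ_{E-b,\,b}$ is analytic and nonzero for $1\le|x_b|\le\infty$. So the condition means that $Pf$
contains only powers $x_b^m$ with $m<w_b+D_b$. An element of $H^2$ satisfying these bounds for all $b$ is a polynomial.
\qed

\subsection{Proof of Lemma \ref{lem diff}}

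By \eqref{tau}, it suffices to prove injectivity. The spaces $\PP_E(w)$ are graded. Passing to the terms of top degree
and rescaling the summands, we may assume that $p'_{ab}=(u_b-u_a)^{d_{ab}}$.

We use induction on $|E|$, and for fixed $E$ induction on $\sum_bw_b$. If $w=0$, only $A=\varnothing$ contributes and
the map is the identity. Let $e_a$ be the unit vector at $a\in E$. Associativity gives
$$
\mu_{e_a+w'',\,w'}\circ(\mu_{e_a,\,w''}\otimes1)=\mu_{e_a,\,w''+w'}\circ(1\otimes\mu_{w'',\,w'})\,.
$$
This reduces the statement to the case $w=e_a$.

In that case the summand with $A=\varnothing$ is mapped injectively to multiples of $u_a$. Every other nonzero summand
has $a\in A$. For such $A$, the edge between $0$ and $a$ cannot be removed, so $\PP_A(e_a)$ consists of translation
invariant polynomials. Setting $u_a=0$ identifies $\PP_A(e_a)$ with $\PP_{A-a}(\delta)$, where $\delta_b=d_{ab}$, and
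turns $Z_{A,B}$ into $Z_{A-a,B}\prod_{b\in B}u_b^{\delta_b}$. Hence on the sum of these summands, $\mu_{e_a,w'}$ followed
by the substitution $u_a=0$ is the map $\mu_{\delta,w'}$ for the set $E-a$. It is injective by induction. \qed

\subsection{Proof of Lemma \ref{lem Clark}}

For $x_a\in\T$, the function $S_{ba}$ is a finite Blaschke product in $x_b$. Hence
$k_{ab}=\partial\arg S_{ba}/\partial\arg x_b\ge0$. Also $k_b=\partial\arg\theta_b/\partial\arg x_b>0$. The $b$-th column
of the Jacobian matrix has the diagonal entry $k_b+\sum_{a\ne b}k_{ab}$, and its other entries are $-k_{ab}$. By
diagonal dominance, $G>0$. The degree of the covering $\Phi$ is a homotopy invariant, so it depends on $\theta$ only
through $w$.

We claim that
\begin{equation}\label{wander}
\langle\Phi^mf,f\rangle=0\qquad\text{for}\ f\in K_E(\theta)\,,\quad m\in\Z^E-\{0\}\,,
\end{equation}
where $\Phi^m=\prod_b\Phi_b^{m_b}$. By complex conjugation, we may assume that $M=\max_bm_b$ is positive. Let
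$B=\{b\ |\ m_b=M\}$ and $A=E-B$. The factors of $\Phi^m$ coming from pairs inside $B$ cancel, and
$Z_{A,B}=Z_{B,A}\prod_{a\in A,\,b\in B}S_{ba}$. Therefore
$$
\frac{\Phi^mf}{Z_{A,B}}=\frac f{Z_{B,A}}\;\chi(x_A)\prod_{b\in B}\theta_b^M\prod_{a\in A,\,b\in B}S_{ba}^{M-m_a-1}\,,
$$
where $|\chi|=1$. By Lemma \ref{lem basic}(i), $f/Z_{B,A}\in J_B\otimes H_A$. The remaining factors are bounded and
holomorphic in $x_B$, and $M\ge1$. Thus $\Phi^mf\in H_A*\theta J_B$. This space lies in the closed span of the spaces
$N_b(\theta)$, $b\in B$, which proves \eqref{wander}.

The right-hand side of \eqref{Clark} is a continuous function of $\lambda$. It is the density of the push-forward under
$\Phi$ of the measure with density $|f/Z_<|^2$. Its Fourier coefficients are the numbers $\langle\Phi^mf,f\rangle$. By
\eqref{wander}, it is the constant $\|f\|^2$. This proves \eqref{Clark}, and hence the injectivity of restriction.

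It remains to show that $\dim K_E(\theta)=\deg\Phi$. By Lemma \ref{lem poly}, both sides depend only on $w$, so we may
take $\theta_b=x_b^{w_b}$. Let $X$ be the image of $K_E(\theta)$ in the space of functions on $\Phi^{-1}(\lambda)$. It
contains the nowhere vanishing function $Z_<$, by Lemma \ref{lem basic}(iii).

Fix $b\in E$. Write $\theta=\eta\eta'$, where $\eta_b=x_b$ and $\eta_a=1$ for $a\ne b$. By Theorem \ref{thm fact}, the
space $K_E(\theta)$ is spanned by the functions $f*\eta g$ with $f\in K_A(\eta)$, $g\in K_B(\eta')$, and it contains the
functions $g*\eta'f$. For $t\in\Phi^{-1}(\lambda)$ we have
$$
(g*\eta'f)(t)=t_b^{-1}\,(f*\eta g)(t)\prod_{a\in A}\lambda_a\,.
$$
Hence $X$ is stable under multiplication by all the functions $t_b^{-1}$. These functions separate the points of the
fiber, so $X$ is the space of all functions on it. \qed

\begin{thebibliography}{COZZ}

\bibitem[AO]{AO} M.\,Aganagic, A.\,Okounkov, {\it Elliptic stable envelopes}, J. Amer. Math. Soc. {\bf 34} (2021).

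\bibitem[AL]{AL} S.\,Alazzawi, G.\,Lechner, {\it Inverse scattering and locality in integrable quantum field theories},
arXiv:1608.02359.

\bibitem[BBL]{BBL} T.\,Bargheer, N.\,Beisert, F.\,Loebbert, {\it Long-range deformations for integrable spin chains},
J. Phys. A {\bf 42} (2009).

\bibitem[COZZ]{COZZ} Y.\,Cao, A.\,Okounkov, Y.\,Zhou, Z.\,Zhou, {\it Stable envelopes for critical loci},
arXiv:2512.23929.

\bibitem[CH]{CH} T.\,C.\,Choy, F.\,D.\,M.\,Haldane, {\it Failure of Bethe-Ansatz solutions of generalisations of the
Hubbard chain to arbitrary permutation symmetry}, Phys. Lett. A {\bf 90} (1982).

\bibitem[Cl]{Cl} D.\,N.\,Clark, {\it One dimensional perturbations of restricted shifts}, J. Analyse Math. {\bf 25}
(1972).

\bibitem[vD]{vD} J.\,F.\,van Diejen, {\it Diagonalization of an integrable discretization of the repulsive delta Bose
gas on the circle}, Comm. Math. Phys. {\bf 267} (2006).

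\bibitem[Do]{Do} T.\,C.\,Dorlas, {\it Orthogonality and completeness of the Bethe Ansatz eigenstates of the nonlinear
Schroedinger model}, Comm. Math. Phys. {\bf 154} (1993).

\bibitem[ER]{ER} B.\,Enriquez, V.\,Rubtsov, {\it Quasi-Hopf algebras associated with $\mathfrak{sl}_2$ and complex
curves}, Israel J. Math. {\bf 112} (1999).

\bibitem[FO]{FO} B.\,Feigin, A.\,Odesskii, {\it Vector bundles on elliptic curve and Sklyanin algebras},
arXiv:q-alg/9509021.

\bibitem[FR]{FR} I.\,Frenkel, N.\,Reshetikhin, {\it Quantum affine algebras and holonomic difference equations},
Comm. Math. Phys. {\bf 146} (1992).

\bibitem[JSW]{JSW} P.\,E.\,T.\,J{\o}rgensen, L.\,M.\,Schmitt, R.\,F.\,Werner, {\it Positive representations of general
commutation relations allowing Wick ordering}, J. Funct. Anal. {\bf 134} (1995).

\bibitem[K]{K} V.\,E.\,Korepin, {\it Calculation of norms of Bethe wave functions}, Comm. Math. Phys. {\bf 86} (1982).

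\bibitem[L]{L} G.\,Lechner, {\it Construction of quantum field theories with factorizing $S$-matrices},
Comm. Math. Phys. {\bf 277} (2008).

\bibitem[MO]{MO} D.\,Maulik, A.\,Okounkov, {\it Quantum groups and quantum cohomology}, Ast\'erisque {\bf 408} (2019).

\bibitem[PS]{PS} A.\,Postnikov, B.\,Shapiro, {\it Trees, parking functions, syzygies, and deformations of monomial
ideals}, Trans. Amer. Math. Soc. {\bf 356} (2004).

\bibitem[RTV]{RTV} R.\,Rim\'anyi, V.\,Tarasov, A.\,Varchenko, {\it Partial flag varieties, stable envelopes and weight
functions}, Quantum Topol. {\bf 6} (2015).

\bibitem[SV]{SV} S.\,Sahu, G.\,Vidal, {\it Fractal decompositions and tensor network representations of Bethe
wavefunctions}, arXiv:2412.00923.

\bibitem[Sh]{Sh} B.\,S.\,Shastry, {\it Decorated star-triangle relations and exact integrability of the one-dimensional
Hubbard model}, J. Stat. Phys. {\bf 50} (1988).

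\bibitem[TV]{TV} V.\,Tarasov, A.\,Varchenko, {\it Geometry of $q$-hypergeometric functions, quantum affine algebras and
elliptic quantum groups}, Ast\'erisque {\bf 246} (1997).

\end{thebibliography}

\end{document}
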